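\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem~\ref{thm-main}}
\newtheorem*{AllTheorem}{Theorem~\ref{thm-all}}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcai}{\mathsf{RCA}_0^{\mathrm{ar}}}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\LN}{\mathsf{LN}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\NB}{\mathsf{NB}}
\newcommand{\OA}{\mathsf{OA}}
\newcommand{\Noeth}{\mathsf{Noeth}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
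\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ini}{in}

\title{Reverse mathematics, Noetherian rings, and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that four basic theorems of commutative algebra lie outside the big
five systems of reverse mathematics: unique factorization in principal ideal
domains, the finiteness of the set of primes minimal over an ideal, the
Lasker--Noether theorem, and the finite dimensionality of Noetherian local
rings. Here a ring is Noetherian if its $\Sigma^0_1$ ideals are finitely
generated. Each theorem is provable in $\aca$, none is provable in
$\wkl+\rt$, and none implies the existence of a diagonally non-recursive
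function. The last assertion holds simultaneously for all true theorems that
draw an arithmetical conclusion from the Noetherianity of a ring. We also
give exact equivalents of the first and the last of the four theorems, and we
prove that these two are independent.
\end{abstract}

\maketitle

\section{Introduction}

A commutative ring is \emph{Noetherian} when it has either of the following
properties, each of which implies the other.
\begin{itemize}
\item Every ideal is finitely generated.
\item For every sequence $(a_n)_{n\in\Nb}$ of elements, there is an $N$ such
that every $a_n$ belongs to the ideal $(a_0,\dots,a_N)$.
\end{itemize}
In second-order arithmetic we follow Simpson~\cite{Sim88} and take the second
property as the definition. It says that every $\Sigma^0_1$ ideal is finitely
generated. Likewise, a \emph{principal ideal domain} is a domain in which
every $\Sigma^0_1$ ideal is principal.

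Frittaion, Hendtlass, Marcone, Shafer, and Van der Meeren~\cite{FHMSV}
defined Noetherian topological spaces in $\rca$ by the corresponding
stabilization property. They proved that several theorems about the
Noetherian spaces that come from well-quasi-orders are equivalent to $\aca$,
and they left the spaces that come from rings for later study. Their
reversals rest on recursive partial orders that fail to be well-quasi-orders
but in which every witness to the failure computes $\emptyset'$. We show that
no commutative ring behaves in this way. As a result, the theory of
Noetherian rings occupies an unusual place in reverse mathematics. We consider
the following four theorems.
\begin{itemize}
\item[$\UF$:] Every principal ideal domain is a unique factorization domain.
\item[$\MP$:] In a Noetherian ring, the radical of every ideal is a finite
intersection of prime ideals. That is, every closed subset of the spectrum
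has finitely many irreducible components.
\item[$\LN$:] (Lasker--Noether) In a Noetherian ring, every ideal is a finite
intersection of primary ideals.
\item[$\KD$:] (Krull) In a Noetherian local ring, there is a finite bound on
the lengths of chains of prime ideals.
\end{itemize}
The ideals in these statements are given by finite lists of generators.

Let $\rt$ denote Ramsey's theorem for pairs and two colors, and let $\dnr$
assert the existence of diagonally non-recursive functions relative to every
set. The principle $\dnr$ follows both from $\wkl$ and from
$\rt$~\cite{HJKLS}. We prove that none of the four theorems is equivalent to
any of the big five systems.

\begin{MainTheorem}
Let $\mathsf T$ be any of $\UF$, $\MP$, $\LN$, and $\KD$.
\begin{enumerate}[(i)]
\item $\aca$ proves $\mathsf T$.
\item $\wkl+\rt$ does not prove $\mathsf T$.
\item $\rca+\mathsf T$ does not prove $\dnr$, and $\wkl+\rt+\mathsf T$ does
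not prove $\aca$.
\end{enumerate}
Moreover, neither of $\UF$ and $\KD$ implies the other over $\wkl+\rt$. All
of the non-implications are witnessed by $\omega$-models.
\end{MainTheorem}

Item (iii) is a case of a much more general fact. A \emph{Noetherian
sentence} is the universal closure of a Boolean combination of arithmetical
formulas and formulas of the form ``$R$ is a Noetherian ring.'' The four
theorems can be written in this form. So can the Hilbert basis theorem, the
Artin--Rees lemma, Krull's intersection and principal ideal theorems, and the
Eakin--Nagata theorem. Let $\Noeth$ be the set of \emph{all true} Noetherian
sentences.

\begin{AllTheorem}
There is an $\omega$-model of $\rca+\Noeth$ in which $\dnr$ fails, and there
is an $\omega$-model of $\wkl+\rt+\Noeth$ in which $\aca$ fails.
\end{AllTheorem}

Thus no theorem of this form, however difficult, has a reversal to $\wkl$ or
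to $\aca$. By \cite[Theorem~4.7]{FHMSV}, the analogous assertion for
Noetherian spaces is false.

We also determine the exact strengths of $\UF$ and $\KD$ over $\rca$ with
arithmetical induction. The first is equivalent to the statement that
Noetherian $\Sigma^0_1$-presented Boolean algebras are finite
(Theorem~\ref{thm-UF}). The second is equivalent to the statement that every
$\Delta^0_2$ function has an approximation whose changes at the argument $k$
are counted down from an ordinal below $\omega^k$ (Theorem~\ref{thm-KD}). We
do not obtain comparable equivalents of $\MP$ and $\LN$.

The choice of definition matters. Suppose that we ask only that there be no
\emph{strictly} ascending sequence of finitely generated ideals. Then the
theorems have weaker hypotheses, and $\UF$, $\MP$, and $\LN$ become
equivalent to $\aca$ (Proposition~\ref{prop-weak}). The following table
collects the results.

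\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & provable in $\wkl+\rt$ & implies $\dnr$ & exact form & weak definition\\
\hline
$\UF$ & no & no & Thm~\ref{thm-UF} & $\aca$\\
$\MP$ & no & no & -- & $\aca$\\
$\LN$ & no & no & -- & $\aca$\\
$\KD$ & no & no & Thm~\ref{thm-KD} & $\leq\aca$\\
\hline
\end{tabular}
\end{center}

The reverse mathematics of commutative rings begins with Friedman, Simpson,
and Smith~\cite{FSS}. Its results typically place theorems at the level of
$\wkl$ or $\aca$; see \cite{Con10,Sato}, and see \cite{Bura,GM} for
factorization under the chain condition on principal ideals. The work closest
to ours is that of Conidis~\cite{Con21}, who studied the finiteness of the
set of minimal primes of a ring without strictly ascending chains of ideals.
Motivated by Noetherian rings, he introduced the \emph{tree antichain
theorem}. He showed that it follows from the chain--antichain principle, and
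hence from $\rt$, and that it has an instance with only hyperimmune
solutions. Cervelle, Gaudelier, and Patey~\cite{CGP} report these results and
analyze the principle further. By Theorem~\ref{thm-main}~(ii), that principle
implies none of our four theorems. Note that $\MP$ concerns all finitely
generated ideals, and that membership in such an ideal is only $\Sigma^0_1$.

The paper is organized as follows. Section~\ref{sec-background} fixes the
conventions. In Section~\ref{sec-forcing} we introduce a forcing that adds a
non-finitely generated ideal to a ring, and we prove Theorem~\ref{thm-all}.
Section~\ref{sec-reversals} contains the two equivalences, and
Section~\ref{sec-separations} contains the unprovability results.

\section{Background}\label{sec-background}

\subsection{Reverse mathematics}

See \cite{Sim09} for the systems $\rca$, $\wkl$, and $\aca$. We write $\rcai$
for $\rca$ together with induction for all arithmetical formulas. The
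arithmetically definable sets of a model of $\rcai$ form a model of $\aca$.
In $\rcai$ we may therefore reason about definable objects as we would in
$\aca$, \emph{provided that a Noetherian hypothesis is applied only to
$\Sigma^0_1$ ideals}. The $\omega$-models of $\rca$ are the Turing ideals,
and they all satisfy $\rcai$.

Let $\Cc$ be a non-empty class of sets that is closed downward under $\leT$.
A problem \emph{preserves} $\Cc$ if, for every $Z\in\Cc$, every $Z$-recursive
instance has a solution $G$ with $Z\oplus G\in\Cc$. Adding solutions one at a
time gives the following standard fact.

\begin{Lemma}\label{lem-model}
If each of countably many problems preserves $\Cc$, then there is a Turing
ideal $\Mc\subseteq\Cc$ in which every instance of each of these problems has
a solution.
\end{Lemma}

We write $P\gg Z$ if $P$ has PA degree relative to $Z$.

\begin{Theorem}\label{thm-known}
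Weak K\"onig's lemma and $\rt$ preserve each of the following classes.
\begin{enumerate}[(i)]
\item $\{Z : C\nleq_{\mathrm T}Z\}$, where $C$ is not recursive.
\item $\{Z : P\gg Z'\}$, where $P\gg\emptyset'$.
\end{enumerate}
\end{Theorem}

Item (i) is due to Jockusch and Soare~\cite{JS} and to Seetapun~\cite{SS}.
For weak K\"onig's lemma, item (ii) follows from the low basis
theorem~\cite{JS}. For $\rt$, it combines two results. If $P\gg Z'$, then
there is a $Q$ with $P\gg Q\gg Z'$~\cite{Sim77}. If $Q\gg Z'$, then every
$Z$-recursive $2$-coloring of pairs has an infinite homogeneous set $H$ with
$(Z\oplus H)'\leT Q$~\cite{CJS}.

\subsection{Noetherian rings in second-order arithmetic}

All rings are countable, commutative, and unital. As in \cite{Sim09}, a ring
is a subset of $\Nb$ with functions for its operations. An infinite
$\Sigma^0_1$ subring of a ring may be treated as a ring, by pulling the
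operations back along an injective enumeration. Finitely generated ideals are
$\Sigma^0_1$. If $I$ is a $\Sigma^0_1$ ideal, then so are its radical
$\sqrt I$ and the ideals
\[
(I:a)=\{r : ra\in I\}
\quad\text{and}\quad
(I:a^\infty)=\{r : \exists n\,(ra^n\in I)\}.
\]

A domain is \emph{B\'ezout} if its finitely generated ideals are principal.
This is an arithmetical property, and the principal ideal domains are exactly
the Noetherian B\'ezout domains. A non-zero ring is \emph{local} if, for
every $x$, one of $x$ and $1-x$ is a unit. Its \emph{maximal ideal} is the
$\Pi^0_1$ collection of non-units. The conclusions of $\UF$, $\MP$, $\LN$,
and $\KD$ are arithmetical, so all four are Noetherian sentences.

In $\aca$, every non-empty arithmetically definable family of finitely
generated ideals of a Noetherian ring has a maximal member. Indeed, inclusion
between these ideals is arithmetical, so otherwise we could define a strictly
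ascending sequence by recursion. The textbook proofs of $\UF$, $\MP$, and
$\LN$ apply the maximal condition only to such families, so these three
theorems are provable in $\aca$.

\section{Ideals that are not finitely generated}\label{sec-forcing}

In this section we work in ordinary mathematics. A ring is
\emph{$Z$-presented} if it is the quotient of a $Z$-recursive ring by a
$Z$-r.e.\ ideal. We refer to its elements by their representatives. A
\emph{witness} for a ring is a sequence of elements that generates an ideal
that is not finitely generated.

Fix a set $Z$ and a $Z$-presented ring $R$ that is not Noetherian. We wish to
build a witness that adds little information to $Z$. There is nothing to do
if $Z$ already computes a witness, so in the constructions we assume that
\begin{equation}\label{eq-standing}
\text{every $Z$-r.e.\ ideal of $R$ is finitely generated.}\tag{$*$}
\end{equation}
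For a finite sequence $\sigma$ of elements of $R$, let $(\sigma)$ denote the
ideal generated by its entries.

\begin{Definition}
A \emph{condition} is a pair $\la\sigma,c\ra$, where $\sigma$ is a finite
sequence from $R$, $c\in R$, and the $R$-module $((\sigma)+(c))/(\sigma)$ is
not Noetherian. A condition $\la\tau,d\ra$ \emph{extends} $\la\sigma,c\ra$ if
$\tau$ extends $\sigma$ and $(\tau)+(d)\subseteq(\sigma)+(c)$.
\end{Definition}

The pair $\la\emptyset,1\ra$ is a condition. Given a condition
$\la\sigma,c\ra$, put $I=((\sigma):c)$ and $A=R/I$. Then $I$ is $Z$-r.e., and
$A$ is isomorphic to the module in the definition. For $a\in R$, let $E(a)$
be the set of sequences extending $\sigma$ whose entries lie in
$(\sigma)+(ac)$. These sets are uniformly $Z$-r.e. Say that
\begin{itemize}
\item $a$ is \emph{large} if the module $aA$ is not Noetherian, and that
\item $a$ is \emph{safe} if $A/aA$ is not Noetherian.
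\end{itemize}
Every element is large or safe because $A$ is not Noetherian.

If $a$ is safe and $\tau\in E(a)$, then $\la\tau,c\ra$ is a condition
extending $\la\sigma,c\ra$, as its module maps onto $A/aA$. If $a$ is large,
then $\la\sigma,ac\ra$ is a condition extending $\la\sigma,c\ra$, and the
sequences of all further extensions lie in $E(a)$. The next lemma says that
one of these two moves always settles an r.e.\ requirement.

\begin{Lemma}\label{lem-key}
Assume \eqref{eq-standing}, and fix a condition. For every $Z$-r.e.\ set
$W\subseteq R$, either some safe element is in $W$ or some large element is
not in $W$.
\end{Lemma}

\begin{proof}
Suppose not. As every element is large or safe, $W$ is both the set of large
elements and the set of elements that are not safe. Hence
\[
M=R\setminus W=\{a : aA\text{ is Noetherian}\}.
\]
This is an ideal containing $I$. If $J$ is a finitely generated ideal with
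$I\subseteq J\subseteq M$, then $J/I$ is a finite sum of Noetherian modules,
so $R/J$ is not Noetherian.

We first show that $M$ is not finitely generated. If $a\notin M$, then $a$ is
not safe, so $R/(M+(a))$ is Noetherian. Thus the quotient of $R/M$ by any
non-zero ideal is Noetherian, and therefore $R/M$ is Noetherian. By the
previous paragraph, $M$ is not finitely generated.

We now show that
\[
a\in M\iff(\exists b\in W)(ab\in I).
\]
If $b\in W$ and $ab\in I$, then $aA$ is a quotient of the Noetherian module
$A/bA$, so $a\in M$. Conversely, let $a\in M$. The ideal $J=(I:a)$ is
$Z$-r.e.\ and hence finitely generated, and $R/J\cong aA$ is Noetherian. By
the first paragraph, $J\nsubseteq M$, which gives the required $b$.

Thus $M$ is $Z$-r.e.\ and not finitely generated, contrary to
\eqref{eq-standing}.
\end{proof}

Every condition has an extension that strictly enlarges $(\sigma)$. Indeed,
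$A$ has a strictly ascending sequence of ideals, and any non-zero element of
one of them gives a safe $a\notin I$. Then $\la\sigma^\frown ac,c\ra$ is as
required. In each construction below we take a sequence of successive
extensions in which this step occurs infinitely often, and we let $G$ be the
union of the first coordinates. Then $G$ is a witness for $R$.

\begin{Theorem}\label{thm-basis}
Let $R$ be a $Z$-presented ring that is not Noetherian.
\begin{enumerate}[(i)]
\item If $C\nleq_{\mathrm T}Z$, then $R$ has a witness $G$ with
$C\nleq_{\mathrm T}Z\oplus G$.
\item If $Z$ computes no diagonally non-recursive function, then $R$ has a
witness $G$ such that $Z\oplus G$ computes none.
\item If $R$ is local and its maximal ideal is not finitely generated, then
$R$ has a witness $G$ with $(Z\oplus G)'\leT Z'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume \eqref{eq-standing}. In each case we explain how to extend a
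condition $\la\sigma,c\ra$ so as to handle one Turing functional $\Phi$.

For (i), let $W$ be the set of $a$ for which there are $\tau,\tau'\in E(a)$
and an $n$ such that $\Phi^{Z\oplus\tau}(n)$ and $\Phi^{Z\oplus\tau'}(n)$
converge to different values. Apply Lemma~\ref{lem-key}. If there is a safe
$a\in W$, then one of the two values differs from $C(n)$, and we extend
$\sigma$ to the corresponding sequence. If there is a large $a\notin W$, we
pass to $\la\sigma,ac\ra$. In this case, if $\Phi^{Z\oplus G}$ is total, then
$Z$ computes it by searching $E(a)$ for convergent computations. Either way,
$\Phi^{Z\oplus G}\neq C$.

For (ii), let $W$ be the set of $a$ for which there are a $\tau\in E(a)$ and
an $n$ such that $\Phi^{Z\oplus\tau}(n)$ and $\varphi_n(n)$ converge to the
same value. If there is a safe $a\in W$, we extend $\sigma$ to such a $\tau$.
If there is a large $a\notin W$, we pass to $\la\sigma,ac\ra$. In this case
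there is an $n$ such that $\Phi^{Z\oplus\tau}(n)$ diverges for all
$\tau\in E(a)$, for otherwise the values first found by searching $E(a)$
would form a $Z$-recursive diagonally non-recursive function. Thus
$\Phi^{Z\oplus G}$ is partial.

For (iii), let $\mf$ be the maximal ideal. If $c\notin(\sigma)$, then
$I=((\sigma):c)$ is a proper ideal, and it is finitely generated by
\eqref{eq-standing}. Hence $\mf/I$ is not finitely generated, and $R/I$ is
not Noetherian. So the conditions are exactly the pairs with
$c\notin(\sigma)$. It follows that $a$ is large if and only if
$ac\notin(\sigma)$, and that $a$ is safe if and only if
$c\notin(\sigma)+(ac)$. These properties are decidable in $Z'$. For
$\Phi=\Phi_e$, let $W$ be the set of $a$ such that $\Phi_e^{Z\oplus\tau}(e)$
converges for some $\tau\in E(a)$. Using $Z'$, we find an element as in
Lemma~\ref{lem-key} and hence an extension that decides whether
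$e\in(Z\oplus G)'$. The steps that enlarge $(\sigma)$ are also recursive in
$Z'$, so $(Z\oplus G)'\leT Z'$.
\end{proof}

\begin{Theorem}\label{thm-all}
There is an $\omega$-model of $\rca+\Noeth$ in which $\dnr$ fails, and there
is an $\omega$-model of $\wkl+\rt+\Noeth$ in which $\aca$ fails.
\end{Theorem}

\begin{proof}
Consider the problem whose instances are the non-Noetherian rings and whose
solutions are their witnesses. Suppose that every instance in a Turing ideal
$\Mc$ has a solution in $\Mc$. Then a ring in $\Mc$ is Noetherian in the
sense of $\Mc$ if and only if it really is Noetherian. Arithmetical formulas
are also absolute, so $\Mc\models\Noeth$.

For the first model, apply Lemma~\ref{lem-model} and
Theorem~\ref{thm-basis}~(ii) to the class of sets that compute no diagonally
non-recursive function. For the second, use the class of sets that do not
compute $\emptyset'$, together with Theorem~\ref{thm-basis}~(i) and
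Theorem~\ref{thm-known}~(i).
\end{proof}

By a theorem of Baur~\cite{Baur}, every ideal of a $Z$-recursive Noetherian
ring is $Z$-recursive. So these two models also satisfy the versions of $\MP$
and $\LN$ that require the prime and primary ideals to exist as sets.

\section{The reversals}\label{sec-reversals}

\subsection{Unique factorization}

Let $B$ be a Boolean algebra with $0\neq1$, and let $I$ be a $\Sigma^0_1$
ideal of $B$. Say that $B/I$ is \emph{Noetherian} if every $\Sigma^0_1$ ideal
containing $I$ is generated by $I$ and one further element. Say that $B/I$ is
\emph{finite} if there is an $n$ such that, among any $n+1$ pairwise disjoint
elements of $B$, at least one is in $I$.

\begin{Definition}[$\rca$]
$\NB$ is the statement that, for all such $B$ and $I$, if $B/I$ is
Noetherian, then $B/I$ is finite.
\end{Definition}

We turn Boolean algebras into domains by an effective form of the classical
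construction of Jaffard and Ohm (see \cite[\S18]{Gil}).

Let $\Gamma$ be the group of integer-valued step functions on $B$. Such a
function is a finite partition of $1$ into non-zero pieces that are labeled
by distinct integers. Sums, minima, and maxima are computed on common
refinements. We write $[g<h]$ and $[g\leq j]$ for the elements of $B$ on
which these inequalities hold, and we write $\chi_e$ for the characteristic
function of $e\in B$.

Let $\Qb[\Gamma]$ be the group ring, with basis $(t^g)_{g\in\Gamma}$. For
non-zero $p\in\Qb[\Gamma]$, let $v(p)$ be the pointwise minimum of the
exponents that occur in $p$. Any finitely many elements of $\Gamma$ are
constant on the pieces of a single partition. So any finitely many elements
of $\Qb[\Gamma]$ lie in a Laurent polynomial ring with one variable for each
piece, and there $v$ records the order in each variable. It follows that
$\Qb[\Gamma]$ is a domain, that $v(pq)=v(p)+v(q)$, and that
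$v(p+q)\geq\min(v(p),v(q))$ when $p+q\neq0$. Extend $v$ to the field of
fractions $K$ by $v(p/q)=v(p)-v(q)$.

\begin{Definition}[$\rca$]
$D(B,I)$ is the $\Sigma^0_1$ subring
$\{0\}\cup\{a\in K\setminus\{0\} : [v(a)<0]\in I\}$ of $K$.
\end{Definition}

For non-zero $a,b\in D(B,I)$, we have
\begin{equation}\label{eq-div}
a\text{ divides }b\iff[v(b)<v(a)]\in I.
\end{equation}
We write $t$ for $t^g$ when $g$ is constantly $1$.

\begin{Lemma}[$\rca$]\label{lem-bezout}
The ring $D=D(B,I)$ is a B\'ezout domain. If $B/I$ is not finite, then $D$ is
not a unique factorization domain, $\sqrt{(t)}$ is not a finite intersection
of prime ideals, and $(t)$ is not a finite intersection of primary ideals.
\end{Lemma}

\begin{proof}
By \eqref{eq-div}, each non-zero $a\in D$ is an associate of $t^g$, where
$g=\max(v(a),0)$. For $g,h\geq0$ we have $v(t^g+t^h)=\min(g,h)$, so
$(t^g,t^h)=(t^{\min(g,h)})$. Hence $D$ is B\'ezout.

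Irreducible elements of a B\'ezout domain are prime, and radicals of primary
ideals are prime. So if any of the three conclusions fails, then
$\sqrt{(t)}=P_1\cap\dots\cap P_n$ for some $\Sigma^0_1$ prime ideals $P_i$.
Let $e_0,\dots,e_n\in B$ be pairwise disjoint. The elements $t^{\chi_{e_j}}$
are pairwise comaximal, so each $P_i$ contains at most one of them. Thus for
some $e=e_j$, the element $t^{\chi_e}$ is in no $P_i$. Since
$t=t^{\chi_e}t^{1-\chi_e}$, the element $t^{1-\chi_e}$ is in every $P_i$. So
$t$ divides a power of $t^{1-\chi_e}$, and \eqref{eq-div} gives $e\in I$.
Hence $B/I$ is finite.
\end{proof}

\begin{Lemma}[$\rcai$]\label{lem-pid}
If $B/I$ is Noetherian, then $D(B,I)$ is a principal ideal domain.
\end{Lemma}

\begin{proof}
Let $J$ be a non-zero $\Sigma^0_1$ ideal, and let
$V=\{g\geq0 : t^g\in J\}$. Then $V$ is $\Sigma^0_1$, it is closed under
minima, and it contains a constant function $N$. For $j<N$, consider the
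$\Sigma^0_1$ ideal of $B$ generated by $I$ and the elements $[g\leq j]$ for
$g\in V$. It is finitely generated over $I$. As $V$ is closed under minima,
it is generated over $I$ by $[g_j\leq j]$ for a single $g_j\in V$.
Arithmetical induction provides the sequence $(g_j)_{j<N}$. Let
$h=\min(N,g_0,\dots,g_{N-1})\in V$. For every $g\in V$,
\[
[g<h]\leq\bigvee_{j<N}\bigl([g\leq j]\setminus[g_j\leq j]\bigr)\in I.
\]
Thus $J=(t^h)$ by \eqref{eq-div}.
\end{proof}

\begin{Theorem}\label{thm-UF}
Over $\rcai$, $\UF$ is equivalent to $\NB$, and each of $\MP$ and $\LN$
implies $\NB$.
\end{Theorem}

\begin{proof}
Each of $\UF$, $\MP$, and $\LN$ implies $\NB$ by Lemmas~\ref{lem-bezout}
and~\ref{lem-pid}.

Assume $\NB$. Let $a$ be a non-zero non-unit of a principal ideal domain $D$,
and write $\sqrt{(a)}=(b)$. Then $b$ is also a non-zero non-unit. If $d^2$
divides $b$, then $b$ divides $(b/d)^2$. As $(b)$ is radical, $b$ then
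divides $b/d$, so $d$ is a unit. Consequently, the factors in any
factorization of $b$ are pairwise comaximal.

Let $E$ be the Boolean algebra of idempotents of $D/(b)$. The elements of $D$
that are idempotent modulo $b$ can be enumerated, so $E$ has the form $B/I$,
where $B$ is a free Boolean algebra and $I$ is $\Sigma^0_1$. A $\Sigma^0_1$
ideal $U$ of $E$ generates a $\Sigma^0_1$ ideal of $D/(b)$. The latter is
finitely generated, so it is generated by a single $e\in U$. Every $e'\in U$
is then a multiple of $e$, so $e'e=e'$. Thus $E$ is Noetherian, and by $\NB$
there is a bound on the sizes of sets of pairwise orthogonal non-zero
idempotents.

By the Chinese remainder theorem, a factorization of $b$ into $m$ non-units
gives $m$ such idempotents. So there is a factorization of greatest length.
Its factors are irreducible and hence prime. As $a$ divides a power of $b$,
it too is a product of primes. Uniqueness follows as usual.
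\end{proof}

\subsection{Krull dimension}

In $\rca$, a \emph{$\Delta^0_2$ function} $f$ is given by a sequence
$(f_s)_{s\in\Nb}$ of functions that converges pointwise. We order $\Nb^k$
lexicographically, so that it has type $\omega^k$.

\begin{Definition}[$\rca$]
The \emph{ordinal approximation principle} $\OA$ states that for every
$\Delta^0_2$ function $f$, there are functions $g$ and $o$ such that, for all
$k$ and $s$,
\begin{itemize}
\item $\lim_r g(k,r)=f(k)$;
\item $o(k,s)\in\Nb^k$ and $o(k,s+1)\leq_{\mathrm{lex}}o(k,s)$; and
\item if $g(k,s+1)\neq g(k,s)$, then $o(k,s+1)<_{\mathrm{lex}}o(k,s)$.
\end{itemize}
\end{Definition}

Approximations with ordinal counters go back to Ershov; see \cite{DG}.
Clearly $\aca$ proves $\OA$, since there $f$ exists and may serve as its own
approximation. The next proof uses the boundary ideals of Coquand, Lombardi,
and Roy~\cite{CLR}.

\begin{Lemma}[$\rcai$]\label{lem-OAfg}
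$\OA$ implies that the maximal ideal of every Noetherian local ring is
finitely generated.
\end{Lemma}

\begin{proof}
Suppose that the maximal ideal $\mf$ of the Noetherian local ring $R$ is not
finitely generated. Then $\mf$ is not $\Sigma^0_1$. Define proper
$\Sigma^0_1$ ideals $I_n$ and elements $x_n$ as follows. Let $I_0=(0)$, let
$x_n$ be the least element of $\mf\setminus\sqrt{I_n}$, and let
\[
I_{n+1}=(I_n:x_n^\infty)+(x_n).
\]
The element $x_n$ exists because $\sqrt{I_n}\subseteq\mf$ is $\Sigma^0_1$.
Both summands of $I_{n+1}$ are proper, so $I_{n+1}\subseteq\mf$. The ideal
$I_n$ is $\Sigma^0_1$ uniformly in $x_0,\dots,x_{n-1}$, so the sequence
$(x_n)_{n\in\Nb}$ is $\Delta^0_2$.

For a sequence $\gamma$ of natural numbers, put
\[
u_n=x_0^{\gamma_0}\cdots x_{n-1}^{\gamma_{n-1}}
\quad\text{and}\quad
w_n=u_nx_n^{\gamma_n+1}.
\]

\begin{Claim}
For every $\gamma$, the ideal $J_\gamma=(w_0,w_1,\dots)$ is not finitely
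generated.
\end{Claim}

\begin{proof}[Proof of claim]
We show by induction on $n$ that $ru_n\in(w_0,\dots,w_{n-1})$ implies
$r\in I_n$. This is clear for $n=0$. If $ru_{n+1}\in(w_0,\dots,w_n)$, then
for some $r'$ we have
$x_n^{\gamma_n}(r-r'x_n)u_n\in(w_0,\dots,w_{n-1})$. So
$x_n^{\gamma_n}(r-r'x_n)\in I_n$, and $r\in I_{n+1}$. Since
$x_n^{\gamma_n+1}\notin I_n$, it follows that
$w_n\notin(w_0,\dots,w_{n-1})$ for every $n$.
\end{proof}

Divide $\Nb$ into consecutive intervals $B_1,B_2,\dots$ with $|B_k|=k$. Apply
$\OA$ to the function $f(k)=\la x_i : i\in B_{k+1}\ra$. We may assume that
$g(k,s)$ is always a $(k+1)$-tuple from $R$. For each $s$, define sequences
$x[s]$ and $\gamma[s]$ by letting $x[s]$ be $g(k,s)$ on $B_{k+1}$ and letting
$\gamma[s]$ be $o(k,s)$ on $B_k$. So the exponents on each interval count the
changes of the elements on the next interval. Let $w_n[s]$ be defined from
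$x[s]$ and $\gamma[s]$ as $w_n$ is defined from $x$ and $\gamma$. Finally,
let $\gamma$ be the pointwise limit of the $\gamma[s]$.

We show that every $w_n[s]$ is in $J_\gamma$. If $o(k,s)$ has its final
value, then $g(k,s)=f(k)$. This always applies to $k=0$. So if
$\gamma[s]=\gamma$, then $w_n[s]=w_n$ for all $n$. Otherwise, let $p\in B_k$
be the first place at which $\gamma[s]$ and $\gamma$ differ. Then
$\gamma_p[s]>\gamma_p$, and $x[s]$ agrees with $x$ on
$B_1\cup\dots\cup B_k$. Hence $w_n[s]=w_n$ for $n<p$, and $w_n[s]$ is a
multiple of $w_p$ for $n\geq p$.

Each $w_n$ equals $w_n[s]$ for large $s$, so the elements $w_n[s]$ generate
$J_\gamma$. Thus $J_\gamma$ is $\Sigma^0_1$. By the claim, this contradicts
that $R$ is Noetherian.
\end{proof}

The next lemma is classical. We give the proof in order to check that it uses
only $\Sigma^0_1$ ideals.

\begin{Lemma}[$\rcai$]\label{lem-krull}
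Let $R$ be a Noetherian local ring with maximal ideal $\mf=(y_1,\dots,y_r)$.
If $P_0\subsetneq\dots\subsetneq P_n$ are finitely generated prime ideals,
then $n\leq r$.
\end{Lemma}

\begin{proof}
The ideals of leading coefficients of a $\Sigma^0_1$ ideal of polynomials are
$\Sigma^0_1$. So the usual proof of the Hilbert basis theorem shows that
$R[X_1,\dots,X_r]$ is Noetherian. (The induction on the number of variables
is arithmetical once we fix the set parameter.)

Fix $i<n$, let $A=R/P_i$, and choose $x\in P_{i+1}\setminus P_i$. The
homogeneous polynomials $F$ with $F(y_1,\dots,y_r)\in P_i+(x)$ generate a
$\Sigma^0_1$ ideal. Finitely many of them suffice, say of degrees at most
$c$, where $c\geq1$. Hence $\mf^kA\cap xA\subseteq x\mf^{k-c}A$ for
$k\geq c$. As $A$ is a domain, $(\mf^kA:x)\subseteq\mf^{k-c}A$.

Let $\lambda_i(k)$ be the length of $R/(P_i+\mf^k)$. The exact sequence
\[
0\to A/(\mf^kA:x)\to A/\mf^kA\to A/(\mf^kA+xA)\to0
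\]
gives $\lambda_i(k)\geq\lambda_i(k-c)+\lambda_{i+1}(k)$. Also
$\lambda_n(k)\geq1$ for $k\geq1$. By downward induction on $i$, there is a
rational $\varepsilon_i>0$ such that $\lambda_i(k)\geq\varepsilon_ik^{n-i}$
for all large $k$. On the other hand, counting the monomials in
$y_1,\dots,y_r$ of degree less than $k$ gives $\lambda_0(k)\leq k^r$. Thus
$n\leq r$.
\end{proof}

For the reversal we need a rank function on monomial ideals. We obtain one by
counting the standard pairs of Sturmfels, Trung, and Vogel~\cite{STV}. An
\emph{upset} is the upward closure, in the product order, of a given finite
subset of $\Nb^k$.

\begin{Lemma}[$\rcai$]\label{lem-rank}
There is a recursive assignment of tuples $\rho(U)\in\Nb^{k+1}$ to upsets
$U\subseteq\Nb^k$, independent of the choice of generators, such that
$U\subsetneq U'$ implies $\rho(U')<_{\mathrm{lex}}\rho(U)$.
\end{Lemma}

\begin{proof}
The \emph{dimension} of a point of $(\Nb\cup\{\infty\})^k$ is its number of
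infinite coordinates. A point is \emph{free} for $U$ if it is above no member
of $U$. It is \emph{standard} if it is free but ceases to be free whenever a
finite coordinate is replaced by $\infty$. The finite coordinates of a
standard point are bounded by the entries of the generators. So we can
compute the number $r_d$ of standard points of dimension $d$. Put
$\rho(U)=(r_k,\dots,r_0)$.

Suppose that $U\subsetneq U'$. Let $z$ be a point of greatest dimension $d$
that is free for $U$ but not for $U'$. In dimensions above $d$, the two
upsets have the same free points and hence the same standard points. It
follows that every standard point of dimension $d$ for $U'$ is standard for
$U$, and that $z$ is standard for $U$. So $r_d$ is smaller for $U'$.
\end{proof}

\begin{Lemma}[$\rcai$]\label{lem-KDOA}
$\KD$ implies $\OA$.
\end{Lemma}

\begin{proof}
Let $h(k)=\sum_{j\leq k}(j+2)$. It suffices to approximate every $\Delta^0_2$
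function with counters $o(k,s)\in\Nb^{h(k)}$. Indeed, given $f$, we may apply
this to $k\mapsto f\restriction h(k+1)$. For $h(k)\leq n<h(k+1)$, we then
read off an approximation to $f(n)$ and pad its counter with zeros. For
$n<h(0)$, we use the true value.

Let $f=\lim_sf_s$, and let $\mu(k)$ be the least $m$ such that
$f_s(k)=f_m(k)$ for all $s\geq m$. Code each finite sequence by a number that
exceeds its entries and the codes of its proper initial segments. The set $S$
of codes of non-empty initial segments of $\mu$ is $\Pi^0_1$. If
$s_0<s_1<\cdots$ are its elements, then $s_k\geq\mu(k)$.

Let $\Qb[x]=\Qb[x_0,x_1,\dots]$, and write $x_F$ for the variables indexed by
a set $F$. Let $R$ be the localization of $\Qb[x]$ at the prime ideal
$\pf=(x_S)$. As $\pf$ is $\Pi^0_1$, $R$ is a $\Sigma^0_1$ subring of the
field of rational functions. It is local, and the ideals
$(x_{s_0},\dots,x_{s_k})R$ form arbitrarily long chains of primes. By $\KD$,
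$R$ has a $\Sigma^0_1$ ideal $J$ that is not finitely generated. Enumerate
the non-zero elements of $J\cap\Qb[x]$ as $p_0,p_1,\dots$.

For finite $F$, order $\Nb^F$ first by total degree and then
lexicographically. Let $\ini_F(p)$ be the least exponent that occurs in $p$
as a polynomial in $x_F$. Let $U(F,n)$ be the upset generated by
$\{\ini_F(p_i) : i<n\}$. By Lemma~\ref{lem-rank}, $U(F,n)$ is eventually
constant as $n$ grows.

\begin{Claim}
If $F\subseteq S$ and $U(F,n)$ has its final value, then some $p_i$ with
$i<n$ involves a variable indexed by $S\setminus F$.
\end{Claim}

\begin{proof}[Proof of claim]
Let $H=(p_0,\dots,p_{n-1})\subseteq\Qb[x]$, and let $R_F\supseteq R$ be the
localization of $\Qb[x]$ at $(x_F)$. Then $R_F$ is the localization of
$L[x_F]$ at the origin, where $L$ is the field generated by the other
variables. Extend $\ini_F$ to $R_F$ by expanding in power series. A non-zero
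$a\in JR_F$ has the form $p_i/q$ with $q\notin(x_F)$, so
$\ini_F(a)=\ini_F(p_i)\in U(F,n)$. We can therefore cancel the least term of
$a$ by subtracting an element of $HR_F$. Repeating this shows that
$JR_F\subseteq HR_F+(x_F)^NR_F$ for every $N$. Hence $JR_F=HR_F$, by Krull's
intersection theorem for $R_F$. (This instance concerns a polynomial ring in
finitely many variables over a field. It is arithmetical and provable in
$\aca$, so it is available to us.)

Suppose that the claim fails. Let $K$ be the field generated by the variables
outside $x_S$, and let $R_0$ be the localization of $K[x_F]$ at the origin.
Write $y$ for $x_{S\setminus F}$. Then $p_0,\dots,p_{n-1}\in R_0$ and
$\Qb[x]\subseteq R_0[y]\subseteq R$. For each $i$, there is a
$q\in\Qb[x]\setminus(x_F)$ with $qp_i\in H$. As a polynomial in $y$, this $q$
has a coefficient that is a unit of $R_0$. By McCoy's theorem, a polynomial
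that is a zero divisor is annihilated by a non-zero constant. So $q$ is not a
zero divisor in $(R_0/(p_0,\dots,p_{n-1}))[y]$, and therefore $p_i\in HR$.
Thus $J=HR$ is finitely generated, a contradiction.
\end{proof}

Write $S$ as the intersection of a decreasing sequence of sets $S[s]$. At
stage $s$, put $b_{-1}=0$, and make the following definitions for
$j=0,1,\dots$ in turn.
\begin{itemize}
\item $c_j$ is the size of $S[s]\cap[0,b_{j-1})$, and $F_j$ consists of the
first $\min(j,c_j)$ elements of this set.
\item $n_j$ is the least $n\leq s$ with $U(F_j,n)=U(F_j,s)$.
\item $b_j$ is the least number that exceeds the indices of all variables in
$p_0,\dots,p_{n_j-1}$.
\end{itemize}
Let $g(k,s)=f_{b_k}(k)$. Let $o(k,s)$ be the concatenation, for $j\leq k$, of
$c_j$ followed by $\rho(U(F_j,s))$, where the latter is padded with zeros to
length $j+1$. Then $o(k,s)\in\Nb^{h(k)}$.

Compare stages $s$ and $s+1$. If $b_{j-1}$ is unchanged, then $c_j$ does not
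increase. If $c_j$ is also unchanged, then so is $F_j$, and so the rank of
the upset does not increase. If this rank is unchanged too, then so are the
upset, $n_j$, and $b_j$. Hence $o(k,s+1)\leq_{\mathrm{lex}}o(k,s)$, and
equality implies $g(k,s+1)=g(k,s)$.

In particular, all of these quantities reach limits. By induction on $j$, in
the limit $F_j=\{s_0,\dots,s_{j-1}\}$, and so $b_j>s_j$ by the claim. Thus
$b_k\geq\mu(k)$ in the limit, and $\lim_sg(k,s)=f(k)$.
\end{proof}

Lemmas~\ref{lem-OAfg}, \ref{lem-krull}, and~\ref{lem-KDOA} give the second
equivalence.

\begin{Theorem}\label{thm-KD}
Over $\rcai$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\OA$.
\item The maximal ideal of every Noetherian local ring is finitely generated.
\item $\KD$.
\end{enumerate}
\end{Theorem}

\section{The separations}\label{sec-separations}

\subsection{A model in which unique factorization fails}

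An infinite r.e.-presented Boolean algebra whose r.e.\ ideals are all
principal corresponds to a thin $\Pi^0_1$ class (see \cite{CDJS}). We need
one that remains thin relative to an oracle above $\emptyset'$. The first
step of the construction is a diagonalization in the spirit of those for the
tree antichain theorem in \cite{CGP}. The second step replaces a $\Delta^0_2$
Boolean algebra by an r.e.-presented one, an idea that goes back to
Feiner~\cite{Fei}.

\begin{Lemma}\label{lem-thin}
Suppose that $\emptyset'\leT P$ and $P'\leT\emptyset''$. There are a
recursive Boolean algebra $B$ and an r.e.\ ideal $I$ such that $B/I$ is
infinite and every $P$-r.e.\ ideal of $B/I$ is principal.
\end{Lemma}

\begin{proof}
A function $h$ with $h(s)\leq s$ for all $s$ makes $\Nb$ into a tree, in
which the parent of $s+1$ is $h(s)$. Let $\pi^h_n(x)$ be the first number
$\leq n$ that we meet on the way from $x$ to the root, counting $x$ itself.
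It depends only on $h\restriction x$, and
$\pi^h_m\circ\pi^h_n=\pi^h_{\min(m,n)}$. For $i\leq n$, let
\[
C(n,i)=\{x : \pi^h_n(x)=i\}.
\]
For each $n$, these sets partition $\Nb$ into $n+1$ pieces, with
$i\in C(n,i)$, and the partitions become finer as $n$ grows. Let $E_h$ be the
infinite Boolean algebra that they generate.

\emph{Step 1.} We construct an $h\leT\emptyset'$ such that every $P$-r.e.\
family of sets $C(n,i)$ generates a principal ideal of $E_h$.

Let $W_e$ be the $e$th $P$-r.e.\ set of pairs $(n,i)$ with $i\leq n$. Let
$q(e,m)$ be the first pair $(n,i)$ enumerated into $W_e$ with $i>m$, or
$\bot$ if there is none. Then $q\leT\emptyset''$, so $q$ has a
$\emptyset'$-recursive approximation $(q_s)_{s\in\Nb}$. We may assume that
$q_s(e,m)$ is always $\bot$ or a pair $(n,i)$ with $m<i\leq n$.

At stage $s$, let $m_e$ be the last earlier stage at which some $e'<e$ acted,
or $0$ if there is no such stage. An $e\leq s$ \emph{requires attention} if
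$q_s(e,m_e)$ is a pair $(n,i)$ with $n\leq s$, unless the most recent action
of $e$ came after stage $m_e$ and was for this same pair. If some $e$
requires attention, then the least such $e$ \emph{acts} for its pair $(n,i)$,
and we put $h(s)=i$. Otherwise we put $h(s)=s$.

By induction on $e$, the number $m_e$ reaches a final value and $e$ acts
finitely often. Consider the final $m_e$. If $q(e,m_e)=\bot$, then only
finitely many $i$ occur in the pairs of $W_e$. For each of them, the least
$n$ with $(n,i)\in W_e$ gives the largest set $C(n,i)$. So the ideal is
finitely generated and hence principal.

If $q(e,m_e)=(n,i)$, then the last action of $e$ is for $(n,i)$, at a stage
$s>m_e$ with $s\geq n$. Only numbers greater than $e$ act afterward, so
$h(r)>s$ for all $r>s$. Hence the path from any $x>s$ to the root passes
through $s+1$ and then $i$. Thus $C(n,i)$ is cofinite, and an ideal of $E_h$
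that contains a cofinite set is principal.

\emph{Step 2.} We construct $B$, $I$, and a $\emptyset'$-recursive
isomorphism from $B/I$ to $E_h$. As $\emptyset'\leT P$, this finishes the
proof.

Let $(\tau_s)_{s\in\Nb}$ be a recursive sequence of strings that converges
pointwise to $h$, with $|\tau_s|=s$ and $\tau_s(j)\leq j$. Let $\ell(s)$ be
the length of the longest common initial segment of $\tau_s$ and
$\tau_{s+1}$, so that $\ell(s)\to\infty$. Define a recursive tree $T$ whose
nodes at level $s$ are the pairs $\la s,i\ra$ with $i\leq s$, and in which
the predecessor of $\la s+1,i\ra$ is
\[
\la s,\pi^{\tau_{s+1}}_{\ell(s)}(i)\ra.
\]
The paths through $T$ form a $\Pi^0_1$ subset $[T]$ of
$\prod_s\{0,\dots,s\}$. Let $B$ be the algebra of clopen subsets of this
product, and let $I$ be the r.e.\ ideal of those that miss $[T]$.

Call $\la s,i\ra$ \emph{correct} if $\tau_s\restriction i=h\restriction i$.
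The predecessor of a correct node $\la s+1,i\ra$ is
$\la s,\pi^h_{\ell(s)}(i)\ra$. It is again correct, since its second
coordinate is at most $\min(i,\ell(s))$. Call $s$ \emph{good} if
$\ell(s)\leq\ell(r)$ for all $r\geq s$. The set of good levels is infinite
and recursive in $\emptyset'$. If $s$ is good, then $\tau_s$ agrees with $h$
below $\ell(s)$, so $\la s,i\ra$ is correct for all $i\leq\ell(s)$.

Hence, if $s<s'$ are good and $i\leq\ell(s')$, then $\la s',i\ra$ lies above
$\la s,\pi^h_{\ell(s)}(i)\ra$. A node $\la s,i\ra$ with $i>\ell(s)$ has no
successor. So at a good level $s$, the nodes that lie on paths are exactly
those with $i\leq\ell(s)$, and they are related across good levels exactly as
the sets $C(\ell(s),i)$ are. Sending the set of paths through $\la s,i\ra$ to
$C(\ell(s),i)$ therefore defines the required isomorphism.
\end{proof}

Take $P=\emptyset'$, and apply Lemmas~\ref{lem-bezout} and~\ref{lem-pid} in
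the Turing ideal of $\Delta^0_2$ sets. We obtain a recursive domain that is
not a unique factorization domain even though all of its $\Sigma^0_2$ ideals
are principal.

\begin{Theorem}\label{thm-noUF}
There is an $\omega$-model of $\wkl+\rt+\KD$ in which $\UF$, $\MP$, and $\LN$
all fail.
\end{Theorem}

\begin{proof}
By the relativized low basis theorem, choose $P\gg\emptyset'$ with
$P'\leT\emptyset''$. Apply Lemma~\ref{lem-model} to the class
$\{Z : P\gg Z'\}$, using Theorem~\ref{thm-known}~(ii) and
Theorem~\ref{thm-basis}~(iii). We obtain an $\omega$-model $\Mc$ of
$\wkl+\rt$ in which every local ring whose maximal ideal is not finitely
generated has a witness. By Theorem~\ref{thm-KD}, $\Mc\models\KD$. Every set
in $\Mc$ is recursive in $P$, so $\NB$ fails in $\Mc$ by
Lemma~\ref{lem-thin}. Now apply Theorem~\ref{thm-UF}.
\end{proof}

\subsection{A model in which Krull's theorem fails}

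Fix the usual notations for the ordinals below $\varepsilon_0$. For
$\alpha<\varepsilon_0$, an \emph{$\alpha$-process} is an oracle program that,
on each input, prints pairs $(\beta_0,v_0),(\beta_1,v_1),\dots$ with
$\alpha>\beta_0>\beta_1>\cdots$ and $v_i\in\Nb$. It prints finitely often,
but it need not halt. By suppressing the pairs that violate this rule, we can
turn any program into an $\alpha$-process for all oracles.

A function $f$ \emph{evades} a process with a given oracle if, for some $k$,
$f(k)$ exceeds every $v_i$ printed on input $k$. Let $\Cc_f$ be the class of
sets $Z$ such that $f$ evades every $\alpha$-process with oracle $Z$, for
every $\alpha<\varepsilon_0$. This class is closed downward under $\leT$.

By asking repeatedly whether another pair will be printed, $\emptyset'$ finds
the complete output of any process with the empty oracle. So by diagonalizing
over programs and ordinals we obtain an $f\leT\emptyset'$ with
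$\emptyset\in\Cc_f$. Fix such an $f$. Functions $g$ and $o$ as in $\OA$ would
give an $\omega^\omega$-process, with oracle $g\oplus o$, that prints $f(k)$
on every input $k$. Hence $\OA$ fails in every Turing ideal contained in
$\Cc_f$.

Given an $\alpha$-process $\Phi$, a set $Z$, an input $k$, and a finite
sequence $\sigma$, run $\Phi^{Z\oplus\sigma}$ on $k$ for $|\sigma|$ steps.
The \emph{rank} of $\sigma$ is the last ordinal printed, or $\alpha$ if there
is none. The \emph{value} of $\sigma$ is the greatest number printed, or $0$
if there is none. The following way of bounding a growing tree by an ordinal
resembles the conservation arguments of \cite{LPY}.

\begin{Lemma}\label{lem-tree}
Let $Z\in\Cc_f$ and $\alpha<\varepsilon_0$. Suppose that, uniformly in $k$, a
$Z$-recursive procedure builds a tree by starting with a root and repeatedly
giving some leaf finitely many children. Suppose that it assigns to each node
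a value in $\Nb$ and a rank at most $\alpha$, with children having smaller
ranks than their parents. Then all of the trees are finite, and for some $k$,
$f(k)$ exceeds every value in the $k$th tree.
\end{Lemma}

\begin{proof}
At the start and after each step, print the natural sum of
$\omega^{\operatorname{rank}(\nu)}$ over the current leaves $\nu$, together
with the greatest value so far. The sum decreases at each step. So this is an
$\omega^{\alpha+1}$-process, and $f$ evades it.
\end{proof}

\begin{Lemma}\label{lem-preserve}
Weak K\"onig's lemma, $\rt$, and the problem of finding a witness for an
infinite $\Sigma^0_1$-presented Boolean ring all preserve $\Cc_f$.
\end{Lemma}

\begin{proof}
Let $Z\in\Cc_f$. In each case we show how to extend a forcing condition so
that $f$ evades a given process.

\emph{Weak K\"onig's lemma.} The conditions are the infinite $Z$-recursive
subtrees $T$ of the given tree. Let $\Phi$ be an $\alpha$-process. On input
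$k$, let $\beta_l$ be the greatest rank of a string of length $l$ in $T$.
These ordinals do not increase with $l$. For $l=0$, and whenever
$\beta_l<\beta_{l-1}$, print $\beta_l$ and the greatest value at level $l$.
This is an $(\alpha+1)$-process, so $f$ evades it at some $k$. Let $l$ be the
last level at which it prints on input $k$. The strings in $T$ of rank at
least $\beta_l$ form an infinite $Z$-recursive subtree. Along any path
through this subtree, $\Phi$ prints nothing after level $l$, so $f$ evades
$\Phi$ at $k$.

\emph{Ramsey's theorem.} We use the decomposition of \cite{CJS}. An
\emph{$X$-extension} of a binary string $\sigma$ is an extension whose new
$1$'s are at positions in $X$.

We first obtain a cohesive set for the $Z$-recursive sets, by forcing with
pairs $\la\sigma,X\ra$ in which $X$ is infinite and $Z$-recursive. Given
$\Phi$ and $k$, build a tree with root $\sigma$. Give a leaf one child
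whenever we find an $X$-extension of it that has smaller rank. Take $k$ from
Lemma~\ref{lem-tree}, and let $\tau$ be the final leaf. Then $\la\tau,X\ra$
forces that $f$ evades $\Phi$ at $k$.

On the cohesive set, the given $Z$-recursive coloring is stable. An infinite
subset on which the limit color is constant computes, together with $Z$, an
infinite homogeneous set. So, after joining the cohesive set to $Z$, it
remains to prove the following. For every partition of an infinite
$Z$-recursive set into arbitrary sets $A_0$ and $A_1$, some $A_i$ has an
infinite subset $G$ with $Z\oplus G\in\Cc_f$.

We force with triples $\la\sigma_0,\sigma_1,X\ra$, where $\sigma_i$ codes a
finite subset of $A_i$, and $X\subseteq A_0\cup A_1$ is infinite with
$Z\oplus X\in\Cc_f$. We may assume that every such $X$ meets both $A_0$ and
$A_1$ infinitely, as otherwise we are done. Thus we can make both generic
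sets $G_0$ and $G_1$ infinite. It suffices to ensure, for every pair of
processes $\Phi_0$ and $\Phi_1$, that $f$ evades $\Phi_i^{Z\oplus G_i}$ for
some $i$.

On input $k$, build a tree of pairs $(\tau_0,\tau_1)$ with root
$(\sigma_0,\sigma_1)$. The rank of a pair is the natural sum of the
$\Phi_i$-ranks of the $\tau_i$, and its value is the greater of their values.
At a leaf $(\tau_0,\tau_1)$, search for an $N$ such that, for every partition
$X\cap[0,N)=Y_0\sqcup Y_1$, some $\tau_i$ has a $Y_i$-extension of length at
most $N$ and of smaller $\Phi_i$-rank. If we find one, add a child for each
partition by making such an extension.

Take $k$ from Lemma~\ref{lem-tree}, applied to $Z\oplus X$. In the $k$th
tree, follow the children that correspond to the partition into $A_0$ and
$A_1$ until reaching a final leaf $(\tau_0,\tau_1)$. Then $\tau_i$ codes a
subset of $A_i$. The search at this leaf fails. So the partitions
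$X=Y_0\sqcup Y_1$ for which no $\tau_i$ has a $Y_i$-extension of smaller rank
form a non-empty $\Pi^0_1$ class relative to $Z\oplus X$. By the case of weak
K\"onig's lemma, it has a member with $Z\oplus X\oplus Y_0\in\Cc_f$. Choose
$i$ with $Y_i$ infinite. Then $\la\tau_0,\tau_1,Y_i\ra$ forces that $f$
evades $\Phi_i^{Z\oplus G_i}$ at $k$.

\emph{Boolean rings.} Let $R$ be an infinite $Z$-presented Boolean ring. It
is not Noetherian, and we may assume \eqref{eq-standing} and use the forcing
of Section~\ref{sec-forcing}. For every condition, $A=aA\oplus(1-a)A$. Hence
one of $a$ and $1-a$ is safe, and if $a$ is safe, then $1-a$ is large.

Fix a condition $\la\sigma,c\ra$ and a process $\Phi$. For any sequence
$\tau$, let $E_\tau(a)$ be the set of extensions of $\tau$ with entries in
$(\tau)+(ac)$. On input $k$, build a tree with root $\sigma$. At a leaf
$\tau$, search for an $a$ and for members of $E_\tau(a)$ and $E_\tau(1-a)$
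that both have smaller rank than $\tau$. If we find them, they become the two
children of $\tau$. If $\la\tau,c\ra$ is a condition, then at least one child
again gives a condition.

Take $k$ from Lemma~\ref{lem-tree}, and choose a final leaf $\tau$ of the
$k$th tree such that $\la\tau,c\ra$ is a condition. Apply Lemma~\ref{lem-key}
to this condition and to the set $W$ of those $a$ for which $E_\tau(a)$ has a
member of smaller rank than $\tau$. If some safe $a$ is in $W$, then the
large element $1-a$ is not in $W$, since the search at $\tau$ fails. So in
either case there is a large $b\notin W$. The condition $\la\tau,bc\ra$
forces that $f$ evades $\Phi$ at $k$.
\end{proof}

\begin{Theorem}\label{thm-noKD}
There is an $\omega$-model of $\wkl+\rt+\UF$ in which $\KD$ fails.
\end{Theorem}

\begin{proof}
Lemmas~\ref{lem-model} and~\ref{lem-preserve} give an $\omega$-model of
$\wkl+\rt+\NB$ that is contained in $\Cc_f$. It satisfies $\UF$ by
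Theorem~\ref{thm-UF}. It does not satisfy $\OA$, so by Theorem~\ref{thm-KD}
it does not satisfy $\KD$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{thm-main}
Let $\mathsf T$ be any of $\UF$, $\MP$, $\LN$, and $\KD$.
\begin{enumerate}[(i)]
\item $\aca$ proves $\mathsf T$.
\item $\wkl+\rt$ does not prove $\mathsf T$.
\item $\rca+\mathsf T$ does not prove $\dnr$, and $\wkl+\rt+\mathsf T$ does
not prove $\aca$.
\end{enumerate}
Moreover, neither of $\UF$ and $\KD$ implies the other over $\wkl+\rt$. All
of the non-implications are witnessed by $\omega$-models.
\end{Theorem}

\begin{proof}
Item (i) was noted in Section~\ref{sec-background} for $\UF$, $\MP$, and
$\LN$, and it follows from Theorem~\ref{thm-KD} for $\KD$. Item (ii) and the
independence of $\UF$ and $\KD$ follow from Theorems~\ref{thm-noUF}
and~\ref{thm-noKD}. Item (iii) follows from Theorem~\ref{thm-all}.
\end{proof}

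We finish with the other natural reading of the chain condition. Call a ring
\emph{weakly Noetherian} if there is no sequence $(a_n)_{n\in\Nb}$ with
$a_n\notin(a_0,\dots,a_{n-1})$ for all $n$. Strict inclusion between finitely
generated ideals is not an r.e.\ property, so the forcing of
Section~\ref{sec-forcing} does not produce such sequences.

\begin{Proposition}\label{prop-weak}
Replace ``Noetherian'' by ``weakly Noetherian'' in $\MP$ and $\LN$, and
replace ``principal ideal domain'' by ``weakly Noetherian B\'ezout domain''
in $\UF$. Each of the resulting statements is equivalent to $\aca$ over
$\rca$.
\end{Proposition}

\begin{proof}
The two chain conditions agree in $\aca$, which gives one direction. For the
other, let $F\colon\Nb\to\Nb$ be an injection. By
\cite[Lemma~III.1.3]{Sim09}, it suffices to show that its range exists. Let
$\mu(k)$ be the least $m$ such that $F(s)\geq k$ for all $s\geq m$. By strong
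$\Sigma^0_1$ bounding, every finite initial segment of $\mu$ exists. So the
$\Pi^0_1$ set $S$ of codes of the pairs $(k,\mu(k))$ has arbitrarily large
finite subsets.

Let $B$ be the algebra of finite and cofinite subsets of $\Nb$, and let $I$
be the $\Sigma^0_1$ ideal of finite sets disjoint from $S$. Then $B/I$ is not
finite. By Lemma~\ref{lem-bezout}, each of the three statements implies that
$D(B,I)$ contains a sequence with $a_n\notin(a_0,\dots,a_{n-1})$ for all $n$.

The step functions on $B$ are the eventually constant sequences of integers.
Put $g_n=\min_{i\leq n}\max(v(a_i),0)$, so that
$(a_0,\dots,a_n)=(t^{g_n})$. Then $0\leq g_{n+1}\leq g_n$, and by
\eqref{eq-div} the second inequality is strict at some point of $S$. After
discarding finitely many terms, we may assume that all $g_n$ have the same
eventual value. Compute an $l(n)$ from which on $g_0,\dots,g_n$ all take this
value, and fix $N>\max g_0$.

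Each of the first $n$ steps lowers the value at some point of $S$ below
$l(n)$, and this happens fewer than $N$ times at each point. Hence $S$ has
more than $k$ elements below $l(N(k+1))$. One of them codes a pair
$(k',\mu(k'))$ with $k'\geq k$, so $\mu(k)\leq l(N(k+1))$. With this bound,
the range of $F$ exists by $\Delta^0_1$ comprehension.
\end{proof}

For rings in which membership in finitely generated ideals is decidable, the
two chain conditions agree already in $\rca$. Even when restricted to these
rings, $\MP$ and $\LN$ lie outside the big five. They do not imply $\dnr$, by
Theorem~\ref{thm-all}. To see that they are not provable in $\wkl$, carry out
Step~1 of Lemma~\ref{lem-thin} one jump lower, with $P$ a low set of PA
degree. Then $E_h$ is an infinite recursive Boolean ring, so its zero ideal
is not a finite intersection of primary ideals. It is nevertheless Noetherian
in an $\omega$-model of $\wkl$ whose sets are all recursive in $P$.

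\end{document}
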